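# An elementary proof of the integrability of q-deformed Toda systems

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_1,\dots,\alpha_r$ and highest root $\theta$. Consider the differential operator on $\mathfrak h$
$$M^K=-\tfrac12\Delta+\sum_{i=1}^r e^{\alpha_i}+Ke^{-\theta}.$$
It is the quantum Toda Hamiltonian if $K=0$, and the affine one otherwise.

In 1999 Etingof [E] proved that in both cases $M^K$ is the quasiclassical limit of a system of $r$ commuting, algebraically independent difference operators. For $K=0$ such a system was also constructed by Sevostyanov [S]. The operators are radial parts of central elements of a quantum group. In the affine case the proof rests on three substantial results:

- the construction of the center at the critical level [RS, DE], which gives commutativity;
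- the factorization of the universal R-matrix over all positive roots [KhT], which shows that the radial parts are finite sums;
- the expansion of the central elements at $q=1$ [DE], which gives the limit.

The other approaches known to us also use the center [S, FFJMM, GT], pass to a limit in Macdonald theory [Ch2, DK1], or use Lax matrices and Baxter operators in classical types [GT, SS].

Our purpose is to prove Etingof's theorem using only the commutation relation between $e_i$ and $f_j$ in a finite dimensional representation. The proof covers all $\mathfrak g$, all $K$ and all acyclic orientations of the Dynkin diagram at once. It needs neither the center nor the R-matrix, and not even the coproduct or the Serre relations.

The idea is as follows. The coefficients of a q-Toda operator are traces of monomials $e^{(n)}f^{(n)}$ on weight spaces. There are two ways to move the $e$'s past the $f$'s in such a trace. The cyclic property of the trace conjugates the operator by a Gaussian. The $\mathfrak{sl}_2$ relation conjugates it by a product of q-exponentials. Hence all the q-Toda operators commute with one explicit operator $\mathcal D$. A generic eigenspace of $\mathcal D$ has rank one, so they commute with each other.

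**Remark.** Several ingredients are known. Expressions for the q-Toda operators through Chevalley generators are derived from the R-matrix in [E, Section 5] and [GT, Section 4]. In the non-affine case $\mathcal D$ is, up to conjugation, the operator of the fermionic recursion, which [FFJMM] obtains from the Drinfeld Casimir element. Operators of the same kind appear in [SS, DK1] for classical types, and in [Sh, DK2] for affine type A. Exchanging two factors under a trace is the principle of the classical factorization dynamics of [HKKR, W]. Deducing commutativity from a simple spectrum is a standard device; compare the centralizer arguments in [GT]. What we believe to be new is the direct, uniform proof of Proposition 2.2 and the resulting proof of integrability.

Section 1 defines the operators and states the theorem. Sections 2 and 3 prove commutativity. Section 4 proves the remaining assertions and recovers the integrability of $M^K$ itself. Section 5, on which nothing earlier depends, checks that our operators are the radial parts of [E].

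## 1. The q-deformed Toda operators

Identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form with $(\theta,\theta)=2$. Let $\Lambda$ be the weight lattice and $W$ the Weyl group. We treat two cases together. In the *finite case* $I=\{1,\dots,r\}$. In the *affine case* $I=\{0,1,\dots,r\}$ and $\alpha_0=-\theta$.

Fix a total order on $I$; all products over $I$ are taken in this order. Directing each edge of the Dynkin diagram towards its larger end gives an acyclic orientation, and every acyclic orientation arises in this way.

Put $q=e^\hbar$, where $\hbar$ is a formal parameter, and $d_i=(\alpha_i,\alpha_i)/2$, $q_i=q^{d_i}$. For $m\in\mathbb Z$ and $k\ge0$ put
$$[m]_i=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}},\qquad \begin{bmatrix}m\\k\end{bmatrix}_i=\frac{[m]_i[m-1]_i\cdots[m-k+1]_i}{[k]_i!}.$$

**Definition.** A *module* is a free $\mathbb C[[\hbar]]$-module of finite rank $V=\bigoplus_{\mu\in\Lambda}V[\mu]$, with operators $e_i,f_i$ $(i\in I)$ of weights $\alpha_i,-\alpha_i$, such that
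$$e_if_j-f_je_i=\delta_{ij}\,[(\mu,\alpha_i)/d_i]_i\quad\text{on }V[\mu].\tag{1.1}$$

Finite dimensional representations of $U_\hbar(\mathfrak g)$ in the finite case, and of $U_\hbar(\hat{\mathfrak g})$ in the affine case, are modules. As in [E], the system is built from the fundamental representations $V_1,\dots,V_r$. We use one fact about them: the $i$-th fundamental weight occurs in $V_i$ with multiplicity one, and all other weights of $V_i$ are smaller ([CP]; for the affine case see [Ka, Theorem 5.17]).

Let $e_i^{(k)}=e_i^k/[k]_i!$ and $f_i^{(k)}=f_i^k/[k]_i!$. For $n\in\mathbb Z_{\ge0}^I$ put
$$\bar n=\sum_i n_i\alpha_i,\qquad |n|=\sum_i n_i,\qquad e^{(n)}=\prod_i e_i^{(n_i)},\qquad f^{(n)}=\prod_i f_i^{(n_i)},$$
$$t_V(\mu,n)=\operatorname{Tr}_{V[\mu]}\big(e^{(n)}f^{(n)}\big).$$
The $f_i$ are nilpotent, so only finitely many $t_V(\mu,n)$ are nonzero.

For $\nu\in\mathfrak h$ let $T_\nu$ be the shift $(T_\nu g)(h)=g(h+\hbar\nu)$ of formal functions on $\mathfrak h$. Choose arbitrary $\kappa_i\in\mathbb C[[\hbar]]$, $i\in I$.

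**Definition.** The *q-Toda operator* of a module $V$ is the difference operator
$$\mathcal M_V=\sum_{\mu,n}t_V(\mu,n)\;T_{\mu-\bar n/2}\;u^n\;T_{\mu-\bar n/2},\tag{1.2}$$
where $u^n=\prod_i u_i^{n_i}$ and
$$u_i=-d_i^{-1}(q_i-q_i^{-1})^2\kappa_i\,e^{\alpha_i}.\tag{1.3}$$

**Example.** Let $V$ be the vector representation of $\mathfrak{sl}_N$, with weights $\omega_j$, $j\in\mathbb Z/N$. Then $e_if_i$ is the projection onto $V[\omega_i]$, and
$$\mathcal M_V=\sum_{j}T_{\omega_j}^2-(q-q^{-1})^2\sum_{i\in I}\kappa_i\,e^{\alpha_i}\,T_{\omega_i}T_{\omega_{i+1}}.$$
For $\kappa_0=K$ and the other $\kappa_i$ equal to $1$, these are the operators (5.7) and (5.9) of [E].

**Theorem 1.1.** *In both the finite and the affine case:*

*(i) $[\mathcal M_V,\mathcal M_{V'}]=0$ for all modules $V,V'$.*

*(ii) $\mathcal M_{V_1},\dots,\mathcal M_{V_r}$ are algebraically independent over $\mathbb C[[\hbar]]$.*

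*(iii) If $V$ has a nonzero weight, then for a constant $c_V>0$,*
$$\lim_{\hbar\to0}\frac{\mathcal M_V-\dim V}{(q-q^{-1})^2}=-c_V\Big(-\tfrac12\Delta+\sum_{i\in I}\kappa_i(0)\,e^{\alpha_i}\Big).$$

With the parameters of the example, the operator in parentheses is $M^K$ (or $M^0$ in the finite case). Together with Proposition 5.2 below, this is the integrability theorem of [E, Sections 3, 4 and Proposition 6.1].

## 2. The evolution operator

We now treat the $u_i$ as independent commuting variables. Let $\mathcal A$ be the $\mathbb C[[\hbar]]$-algebra with basis $u^nT_\nu$ and relations
$$T_\nu T_{\nu'}=T_{\nu+\nu'},\qquad T_\nu u_i=q^{(\nu,\alpha_i)}u_iT_\nu .$$
Let $H_V\in\mathcal A$ be the right side of (1.2). The substitution (1.3) is a homomorphism, and it sends $H_V$ to $\mathcal M_V$.

Let $\mathbb F=\mathbb C((\hbar))$. For $\lambda\in\mathfrak h$, the algebra $\mathcal A$ acts on the space of formal series $S_\lambda=\mathbb F[[u_i:i\in I]]\,v_\lambda$ by
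$$T_\nu\,u^nv_\lambda=q^{(\nu,\lambda+\bar n)}u^nv_\lambda .$$
We need two more operators on $S_\lambda$. The first is the Gaussian
$$\Gamma\,u^nv_\lambda=q^{(\lambda+\bar n,\lambda+\bar n)/2}u^nv_\lambda .$$
It commutes with every $T_\nu$, and evaluation on monomials gives
$$\Gamma^{\pm1}u^n\,\Gamma^{\mp1}=T_{\pm\bar n/2}\,u^n\,T_{\pm\bar n/2}.\tag{2.1}$$
The second is multiplication by $\Psi=\prod_i\psi_i(u_i)$. Here $\psi_i\in\mathbb F[[u]]$ is the q-exponential determined by
$$\psi_i(q_iu)=(1+u)\,\psi_i(q_i^{-1}u),\qquad\psi_i(0)=1.\tag{2.2}$$

**Definition.** The *evolution operator* is $\mathcal D=\Gamma\Psi\Gamma$.

**Lemma 2.1.** *Let $m=(\mu,\alpha_i)/d_i$. Then on $V[\mu]$,*
$$\sum_{k\ge0}u^k e_i^{(k)}f_i^{(k)}=\frac{\psi_i(q_i^{m}u)}{\psi_i(q_i^{-m}u)}\,\sum_{k\ge0}u^kf_i^{(k)}e_i^{(k)}.$$

*Proof.* The usual formula for commuting divided powers, an inductive consequence of (1.1) (see [L, Corollary 3.1.9]), reads
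$$e_i^{(k)}f_i^{(k)}=\sum_{s=0}^k\begin{bmatrix}m\\s\end{bmatrix}_i f_i^{(k-s)}e_i^{(k-s)}\quad\text{on }V[\mu].$$
So it suffices to show that $g_m(u)=\sum_s\begin{bmatrix}m\\s\end{bmatrix}_iu^s$ equals $\psi_i(q_i^mu)/\psi_i(q_i^{-m}u)$. Both series satisfy
$$g_0=1,\qquad g_{m+1}(u)=(1+q_i^mu)\,g_m(q_i^{-1}u)\quad(m\in\mathbb Z),\tag{2.3}$$
the first by the q-Pascal rule and the second by (2.2). These equations determine $g_m$ for all $m\in\mathbb Z$. $\square$

**Proposition 2.2.** *For every module $V$, the operator $H_V$ commutes with $\mathcal D$.*

*Proof.* Put
$$a_\mu=\sum_n u^n\operatorname{Tr}_{V[\mu]}\big(e^{(n)}f^{(n)}\big),\qquad b_\mu=\sum_n u^n\operatorname{Tr}_{V[\mu]}\big(f^{(n)}e^{(n)}\big).$$
By the cyclic property of the trace, $t_V(\mu,n)=\operatorname{Tr}_{V[\mu-\bar n]}(f^{(n)}e^{(n)})$. Hence (2.1) gives
$$\Gamma H_V\Gamma^{-1}=\sum_\mu T_\mu a_\mu T_\mu,\qquad \Gamma^{-1}H_V\Gamma=\sum_{\mu,n}t_V(\mu,n)\,T_{\mu-\bar n}u^nT_{\mu-\bar n}=\sum_\mu T_\mu b_\mu T_\mu .\tag{2.4}$$

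Since $e_i$ commutes with $f_j$ for $i\ne j$, we have
$$e^{(n)}f^{(n)}=\prod_i e_i^{(n_i)}f_i^{(n_i)},\qquad f^{(n)}e^{(n)}=\prod_i f_i^{(n_i)}e_i^{(n_i)}.$$
Each factor preserves $V[\mu]$. Multiplying the identities of Lemma 2.1 over $i\in I$ and taking the trace, we get
$$a_\mu=b_\mu\prod_i\frac{\psi_i(q^{(\mu,\alpha_i)}u_i)}{\psi_i(q^{-(\mu,\alpha_i)}u_i)}.$$
This says that $T_\mu a_\mu T_\mu=\Psi^{-1}T_\mu b_\mu T_\mu\Psi$. By (2.4),
$$\Gamma H_V\Gamma^{-1}=\Psi^{-1}\Gamma^{-1}H_V\Gamma\Psi,$$
that is, $\mathcal DH_V=H_V\mathcal D$. $\square$

## 3. Commutativity

Call $\lambda\in\mathfrak h$ *generic* if $(\lambda+\beta,\lambda+\beta)\ne(\lambda,\lambda)$ for every nonzero $\beta$ in the root lattice. This excludes countably many hyperplanes.

Let $Z$ be the ring of series over $\mathbb F$ in those monomials $u^n$ for which $\bar n=0$. (In the finite case $Z=\mathbb F$.) The operators $u_i,T_\nu,\Gamma,\Psi$ are all $Z$-linear.

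**Lemma 3.1.** *For generic $\lambda$ there exist $\varepsilon\in Z$ and $w_\lambda\in S_\lambda$, with constant term $v_\lambda$, such that $\ker(\mathcal D-\varepsilon)=Zw_\lambda$.*

*Proof.* Write $S_\lambda=Zv_\lambda\oplus S'$, where the $Z$-submodule $S'$ consists of the series in monomials with $\bar n\ne0$. Put $\varepsilon_0=q^{(\lambda,\lambda)}$. The operator $\Gamma^2-\varepsilon_0$ kills $Zv_\lambda$ and multiplies each monomial of $S'$ by a nonzero scalar. The operator $\mathcal D-\Gamma^2$ raises the degree in $u$.

We look for $w_\lambda=v_\lambda+\sum_{k\ge1}w_k$ and $\varepsilon=\sum_{k\ge0}\varepsilon_k$, with $w_k\in S'$ and $\varepsilon_k\in Z$ homogeneous of degree $k$. In degree $k\ge1$ the equation $\mathcal Dw_\lambda=\varepsilon w_\lambda$ prescribes
$$(\Gamma^2-\varepsilon_0)w_k-\varepsilon_kv_\lambda$$
in terms of the $w_j,\varepsilon_j$ with $j<k$. So it can be solved recursively.

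If $w$ is any solution of $\mathcal Dw=\varepsilon w$, choose $z\in Z$ with $w-zw_\lambda\in S'$. If this difference were nonzero, its lowest homogeneous component would be killed by $\Gamma^2-\varepsilon_0$, which is injective on $S'$. Hence $w=zw_\lambda$. $\square$

**Lemma 3.2.** *An element of $\mathcal A$ which kills $w_\lambda$ for all generic $\lambda$ is zero.*

*Proof.* Suppose that $C=\sum c_{n,\nu}u^nT_\nu\ne0$ is such an element. Among the $n$ occurring in $C$, choose one with $|n|$ minimal. The coefficient of $u^nv_\lambda$ in $Cw_\lambda$ is $\sum_\nu c_{n,\nu}q^{(\nu,\lambda)}$. It vanishes for generic $\lambda$, and hence for all $\lambda$, since its $\hbar$-coefficients are polynomials in $\lambda$. But the distinct characters $\lambda\mapsto q^{(\nu,\lambda)}$ of the group $\mathfrak h$ are linearly independent over $\mathbb F$. This is a contradiction. $\square$

*Proof of Theorem 1.1(i).* By Proposition 2.2 and Lemma 3.1, $H_Vw_\lambda=z_Vw_\lambda$ for some $z_V\in Z$. Thus $[H_V,H_{V'}]$ kills every $w_\lambda$, and it is zero by Lemma 3.2. Now apply the substitution (1.3). $\square$

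**Remark.** In the finite case, comparing constant terms gives $z_V=\sum_\mu\dim V[\mu]\,q^{2(\mu,\lambda)}$. By Lemma 3.2, $H_V$ then depends only on the character of $V$, and not on the order of $I$. For the same reason $H_{V\otimes V'}=H_VH_{V'}$.

## 4. Algebraic independence and the quasiclassical limit

On $V/\hbar V$ the operators $e_i,f_i$ and $h_i=[e_i,f_i]$ satisfy the relations of $\mathfrak{sl}_2$. Therefore the character $\operatorname{ch}V$ is $W$-invariant. By the property of the $V_i$ stated in Section 1, the characters $\operatorname{ch}V_1,\dots,\operatorname{ch}V_r$ freely generate $\mathbb C[\Lambda]^W$ [Bo, VI.3.4].

*Proof of Theorem 1.1(ii).* Let $\mathcal B$ be the algebra spanned over $\mathbb C[[\hbar]]$ by the operators $e^\beta T_\nu$, with $\beta\in\Lambda$ and $\nu\in\mathfrak h$. These operators form a basis: apply a linear relation to $e^\lambda$ and use the independence of characters, as in Lemma 3.2. So $\mathcal B/\hbar\mathcal B$ is the commutative group algebra of $\Lambda\times\mathfrak h$.

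By (1.3), the image of $\mathcal M_V$ in this quotient is $\sum_\mu\dim V[\mu]\,T_{2\mu}$. A nonzero polynomial relation among the $\mathcal M_{V_i}$, divided by a suitable power of $\hbar$, would therefore give a nonzero relation among the $\operatorname{ch}V_i$. There is no such relation. $\square$

For the limit it is convenient to keep the exponentials independent. Let $\mathcal W$ be the algebra generated by commuting derivatives $\partial_\nu$ (linear in $\nu\in\mathfrak h$) and commuting variables $x_i$, with $[\partial_\nu,x_i]=(\nu,\alpha_i)x_i$. Map $\mathcal A$ to $\mathcal W[[\hbar]]$ by
$$T_\nu\mapsto e^{\hbar\partial_\nu},\qquad u_i\mapsto-d_i^{-1}(q_i-q_i^{-1})^2x_i,$$
and keep the notation $H_V$ for the image. Setting $x_i=\kappa_ie^{\alpha_i}$ gives back $\mathcal M_V$.

*Proof of Theorem 1.1(iii).* Since $W$ acts irreducibly on $\mathfrak h$,
$$\sum_\mu\dim V[\mu]\,\mu=0,\qquad\sum_\mu\dim V[\mu]\,(\mu,y)^2=c_V\,(y,y)\quad(y\in\mathfrak h)$$
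for a constant $c_V$, which is positive if $V$ has a nonzero weight. So the terms of $H_V$ with $n=0$ contribute $\dim V+2c_V\hbar^2\Delta+O(\hbar^3)$.

On $V/\hbar V$ we have
$$2\operatorname{Tr}(e_if_i)=\operatorname{Tr}([h_i,e_i]f_i)=\operatorname{Tr}(h_i^2)=2c_V/d_i .$$
So the terms with $|n|=1$ contribute $-4c_V\hbar^2\sum_ix_i+O(\hbar^3)$. The remaining terms are $O(\hbar^4)$. Thus
$$H_V=\dim V-4c_V\hbar^2M+O(\hbar^3),\qquad M=-\tfrac12\Delta+\sum_{i\in I}x_i,\tag{4.1}$$
which proves (iii). $\square$

Theorem 1.1 is now proved. It also implies Theorems 1.1 and 2.1 of [E], which go back to Kostant [K] and, for general affine type, to Cherednik [Ch1].

**Corollary 4.1.** *For every $K$ there are $r$ differential operators which commute with each other and with $M^K$, and whose symbols generate $(S\mathfrak h)^W$.*

*Proof.* Work in the affine case, with $K=0$ allowed. Let $p$ be one of the homogeneous generators of $(S\mathfrak h)^W$, of degree $d$. Then $d\le\ell$, where $\ell=1+\operatorname{ht}\theta$ is the Coxeter number [Bo, V.6.2, VI.1.11].

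Choose $g=\sum g_\mu e^\mu\in\mathbb C[\Lambda]$ such that $\sum g_\mu e^{2(\mu,y)}=p(y)+O(y^{d+1})$. Averaging over $W$, we may assume that $g=G(\operatorname{ch}V_1,\dots,\operatorname{ch}V_r)$ for a polynomial $G$. Put
$$N=G(H_{V_1},\dots,H_{V_r})=\sum_k\hbar^kN_k,\qquad N_k\in\mathcal W.$$
At $x=0$ we have $N=\hbar^dp(\partial)+O(\hbar^{d+1})$. Filter $\mathcal W$ by $\deg\partial_\nu=1$, $\deg x_i=2$. Then $\deg N_k\le k$, because the images of $T_\nu$ and $u_i$ have this property.

Let $N_k=\sum_nx^np_n(\partial)$ be the first nonzero coefficient of $N$, so that $k\le d$. By (4.1) and the commutativity of the $H_V$, it commutes with $M$. Take $n$ with $p_n\ne0$ and $|n|$ minimal. The coefficient of $x^n$ in $[M,N_k]$ is $-\big(\partial_{\bar n}+\tfrac12(\bar n,\bar n)\big)p_n(\partial)$, so $\bar n=0$.

If $n\ne0$, then $\bar n=0$ forces $|n|\ge\ell$, and $\deg N_k\ge2\ell>k$, which is impossible. So $n=0$, and hence $k=d$. Thus $N_d$ is $p(\partial)$ plus terms of order at most $d-2$ in $\partial$.

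The operators $N_d$ attached to different $p$ commute, being leading coefficients of commuting series. It remains to set $x_0=Ke^{-\theta}$ and $x_i=e^{\alpha_i}$ for $i\ge1$. $\square$

## 5. Relation to Whittaker functions

We now show that (1.2) computes the radial parts defined in [E]. The R-matrix enters because it occurs in that definition. We use neither its factorization nor the centrality of any element.

Let $U$ be $U_\hbar(\mathfrak g)$ or $U_\hbar(\hat{\mathfrak g})$, with generators $e_i,f_i,h_i$, and put $k_i=q_i^{h_i}$. Let $U^+$ and $U^-$ be the subalgebras generated by the $e_i$ and by the $f_i$. Both are graded by $\mathbb Z_{\ge0}^I$.

As in [E, Section 5], the R-matrix (truncated in the affine case) is $\mathcal R=\Theta\mathcal K$. Here $\mathcal K=q^{\sum y_j\otimes y_j}$ for an orthonormal basis $y_j$ of $\mathfrak h$, and
$$\Theta=\sum_n\Theta_n,\qquad\Theta_n=\sum_ae_{n,a}\otimes f_{n,a}\in U_n^+\otimes U_n^-,\qquad\Theta_0=1\otimes1 .$$
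The defining equations of $\Theta$ are
$$[1\otimes e_i,\Theta]=\Theta(e_i\otimes k_i)-(e_i\otimes k_i^{-1})\Theta,\qquad[f_i\otimes1,\Theta]=\Theta(k_i^{-1}\otimes f_i)-(k_i\otimes f_i)\Theta.\tag{5.1}$$
This is [L, Theorem 4.1.2], with $v=q^{-1}$ and the tensor factors exchanged. We also use the fact that an element of $U_n^-$, $n\ne0$, which commutes with all $e_i$ is zero [L, 1.2.15, 3.1.6, 33.1.5].

For a finite dimensional representation $V$ of $U$, and $\rho$ the half-sum of the positive roots of $\mathfrak g$, set
$$C_V=\operatorname{Tr}_V\big(\mathcal R^{21}\mathcal R\,(1\otimes q^{2\rho})\big),$$
with the trace taken in the second factor. In the affine case one lets $e_0,f_0$ act on $V$ by $ze_0,z^{-1}f_0$ and takes the constant term in $z$.

Let $P$ be the algebra with generators $\xi_i$ and relations $\xi_i\xi_j=q^{(\alpha_i,\alpha_j)}\xi_j\xi_i$ for $i<j$. Define homomorphisms $\chi_\pm:U^\pm\to P$ by $\chi_+(e_i)=\chi_-(f_i)=\xi_i$. They respect the Serre relations, since $g_m(-q_i^{\pm(m-1)})=0$ for $m\ge1$ by (2.3).

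**Definition.** A *Whittaker function* is a linear map $\phi:U\to P$ (of critical level in the affine case) such that
$$\phi(a_-\,y\,a_+)=\chi_-(a_-)\,\phi(y)\,\chi_+(a_+),\qquad a_\pm\in U^\pm,\ y\in U.$$
Its restriction to $\mathfrak h$ is $\phi|_{\mathfrak h}(h)=\phi(e^h)$. The *radial part* of $C_V$ is the operator $D_V$ such that $\phi(e^hC_V)=(D_V\,\phi|_{\mathfrak h})(h)$ for all $\phi$.

By the triangular decomposition, $\phi|_{\mathfrak h}$ can be prescribed arbitrarily, so $D_V$ is unique. In [E] the values of $\chi_\pm$ are written on the other sides, which amounts to using the opposite algebra of $P$, or the opposite orientation.

The next lemma is a form of a known property of Feigin's homomorphism [B]. Put
$$c_n=\prod_iq_i^{n_i(n_i-1)/2}(q_i-q_i^{-1})^{n_i}.$$

**Lemma 5.1.** *We have $(\chi_+\otimes1)\Theta_n=c_n\,\xi^n\otimes f^{(n)}$ and $(1\otimes\chi_-)\Theta_n=c_n\,e^{(n)}\otimes\xi^n$.*

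*Proof.* The series $\Phi=(\chi_+\otimes1)\Theta$ has the form $\sum\xi^n\Phi_n$, with $\Phi_n\in U_n^-$ and $\Phi_0=1$. By (5.1),
$$[e_i,\Phi]=\Phi\,\xi_ik_i-\xi_ik_i^{-1}\Phi\qquad(i\in I).\tag{5.2}$$
These equations determine every $[e_i,\Phi_n]$, and hence $\Phi_n$, from terms of lower degree. So it suffices to check (5.2) for the product $\prod_jF_j$, where
$$F_j=\sum_{s\ge0}q_j^{s(s-1)/2}(q_j-q_j^{-1})^s\,\xi_j^s\,f_j^{(s)}.$$
The factor $F_i$ satisfies the $i$-th equation, because
$$(q_i-q_i^{-1})\,q_i^{s-1}\,[e_i,f_i^{(s)}]=f_i^{(s-1)}k_i-k_i^{-1}f_i^{(s-1)}.$$
Moreover, $F_j$ commutes with $e_i$ for $j\ne i$, with $\xi_ik_i$ for $j>i$, and with $\xi_ik_i^{-1}$ for $j<i$. Hence the product satisfies (5.2).

The second formula follows in the same way. Indeed, the two equations (5.1) are interchanged by swapping the tensor factors and applying the automorphism $e_i\leftrightarrow f_i$, $k_i\mapsto k_i^{-1}$. $\square$

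The operators $X_i:p\mapsto\xi_ip\,\xi_i$ on $P$ commute with each other. Let $\sigma$ be the anti-homomorphism from $\mathcal A$ to difference operators with coefficients polynomial in the $X_i$, given by
$$\sigma(T_\nu)=T_\nu,\qquad\sigma(u_i)=q^{(\rho,\alpha_i)-d_i}(q_i-q_i^{-1})^2X_i\,e^{-\alpha_i}.$$

**Proposition 5.2.** *The series $\phi(e^hC_V)$ is finite, and $e^\rho D_Ve^{-\rho}=\sigma(H_V)$. In particular, the $D_V$ are commuting difference operators.*

*Proof.* Expand $\mathcal R^{21}\mathcal R=\Theta^{21}\mathcal K\Theta\mathcal K$. The term $\Theta_{n'}^{21}\mathcal K\Theta_n\mathcal K$ has zero trace unless $\bar n'=\bar n$. In the affine case, taking the constant term in $z$ also forces $n_0'=n_0$. So only $n'=n$ contributes, and
$$C_V=\sum_{\mu,n,a,b}q^{2(\rho,\mu)}\operatorname{Tr}_{V[\mu]}(e_{n,a}f_{n,b})\;f_{n,a}\,q^{\mu-\bar n}\,e_{n,b}\,q^\mu .$$
In $U$ we have
$$e^hf_{n,a}\,q^{\mu-\bar n}e_{n,b}\,q^\mu=e^{-(\bar n,h)}q^{-(\mu,\bar n)}\,f_{n,a}\,e^{h+\hbar(2\mu-\bar n)}\,e_{n,b}.$$
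Applying $\phi$ and summing over $a,b$ by Lemma 5.1, we obtain the finite sum
$$D_V\,\phi|_{\mathfrak h}=\sum_{\mu,n}t_V(\mu,n)\,q^{2(\rho,\mu)-(\mu,\bar n)}\,e^{-\bar n}\,c_n^2\;\xi^n\,\big(T_{2\mu-\bar n}\,\phi|_{\mathfrak h}\big)\,\xi^n .$$

Reversing the order of the factors in the right-hand $\xi^n$ produces the scalar $q^{\sum_{i<j}n_in_j(\alpha_i,\alpha_j)}$. Therefore
$$c_n^2\,\xi^np\,\xi^n=q^{(\bar n,\bar n)/2}\prod_i\big(q_i^{-1}(q_i-q_i^{-1})^2X_i\big)^{n_i}\,p .$$
It remains to use the two identities
$$q^{(\bar n,\bar n)/2-(\mu,\bar n)}\,e^{-\bar n}\,T_{2\mu-\bar n}=T_{\mu-\bar n/2}\,e^{-\bar n}\,T_{\mu-\bar n/2},\qquad e^\rho\,T_{2\mu-\bar n}\,e^{-\rho}=q^{(\rho,\bar n)-2(\rho,\mu)}\,T_{2\mu-\bar n}.$$
The commutativity of the $D_V$ follows from that of the $H_V$, proved in Section 3. $\square$

The scalar operators of [E] are obtained by giving the $X_i$ numerical values. Any such choice has the form $X_i=-d_i^{-1}q^{d_i-(\rho,\alpha_i)}\kappa_i$, and then $\sigma(H_V)$ is the operator (1.2) with $e^{-\alpha_i}$ in place of $e^{\alpha_i}$.

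This is the sign used in [GT], while the explicit formulas of [E] are written with $e^{\alpha_i}$. The two versions are exchanged by the anti-automorphism $e^\beta\mapsto e^{-\beta}$, $T_\nu\mapsto T_\nu$ of $\mathcal B$. So Theorem 1.1 holds for both, with the corresponding sign of $\alpha_i$ in (iii).

**Remark.** In [DE, (1.3)] the spectral parameter in the factor $\mathcal R^{21}$ is shifted by a power of $q$ depending on the level. This multiplies the $n$-th term above by the $n_0$-th power of a constant, and so only rescales the free parameter $\kappa_0$.
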